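# A short proof of Sepe's theorem on Lagrangian torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sepe proved that the Dazord–Delzant obstruction of an almost Lagrangian bundle is the product of its Chern class with the radiance obstruction of the base, and that the bundle is Lagrangian exactly when this product vanishes. We give a one-page proof. Skew-symmetrising a connection gives a 2-form on the total space. Its differential is the skew-symmetrised curvature, a 3-form on the base which represents the product. Beyond calculus on manifolds we use only de Rham's theorem. In particular, we assume neither the Dazord–Delzant existence theorem nor the action–angle theorem.

## 1. The theorem

Manifolds are smooth, Hausdorff and second countable. They need not be compact or orientable. Forms on the base of a bundle are identified with their pull-backs to the total space.

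We use a sufficiently fine, locally finite good cover $(U_i)$ of the base, with ordered index set. The Čech differential is $\delta$, so that $(\delta u)_{ij}=u_j-u_i$ and $(\delta u)_{ijk}=u_{jk}-u_{ik}+u_{ij}$.

**The radiance obstruction.** Let $B$ be an $n$-dimensional integral affine manifold. Its charts $x_i=(x_i^1,\dots,x_i^n)$ on $U_i$ are related by
$$x_j=L_{ji}x_i+w_{ji},\qquad L_{ji}\in \mathrm{GL}(n,\mathbb Z),\quad w_{ji}\in\mathbb R^n .$$
Let $\Lambda\subset T^*B$ be the local system of integer combinations of the $dx^a$. Let $V$ be the local system of constant real combinations of the $\partial/\partial x^a$. If $\mathfrak l$ is the linear holonomy of $B$, then $\Lambda=\mathbb Z^n_{\mathfrak l^{-T}}$ and $V=\mathbb R^n_{\mathfrak l}$.

The radial vector fields $E_i=\sum_a x_i^a\,\partial/\partial x_i^a$ differ by the translation parts of the coordinate changes:
$$r_{ij}:=E_j-E_i=\sum_a w_{ji}^a\,\partial/\partial x_j^a .$$
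The class $r\in H^1(B;V)$ of this cocycle is the *radiance obstruction* [GH].

**The Chern class.** An *almost Lagrangian bundle* $M\to B$ is an $\mathbb R^n/\mathbb Z^n$-bundle with structure group $\mathrm{GL}(n,\mathbb Z)\ltimes\mathbb R^n/\mathbb Z^n$ and monodromy $\mathfrak l^{-T}$. The last condition means that the local system formed by the groups $H_1(M_b;\mathbb Z)$ is identified with $\Lambda$.

Over $U_i$, choose affine fibre coordinates $t_{i,1},\dots,t_{i,n}\in\mathbb R/\mathbb Z$ whose $a$-th circle corresponds to $dx_i^a$. Put $t_i=\sum_a t_{i,a}\,dx_i^a\in T^*B/\Lambda$. The changes of fibre coordinates have linear part $L_{ji}^{-T}$, so they read
$$t_i-t_j=g_{ij} \pmod\Lambda \tag{1}$$
for 1-forms $g_{ij}=-g_{ji}$ on the contractible sets $U_i\cap U_j$. The cocycle $c_{ijk}=(\delta g)_{ijk}$ takes values in $\Lambda$. Its class $c\in H^2(B;\Lambda)$ is the *Chern class* [Du], the obstruction to a section.

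**Two maps $H^2(B;\Lambda)\to H^3(B;\mathbb R)$.** The first is the cup product $c\mapsto c\cdot r$, given on cocycles by
$$(c\cdot r)_{ijkl}=\langle c_{ijk},r_{kl}\rangle .$$
The second is the *Dazord–Delzant homomorphism*
$$\mathcal D\colon H^2(B;\Lambda)\to H^2(B;\mathcal Z^1)\cong H^3(B;\mathbb R),$$
where $\mathcal Z^1\supset\Lambda$ is the sheaf of closed 1-forms. Explicitly, one chooses functions $f_{ijk}$ with $df_{ijk}=c_{ijk}$ and sets $\mathcal D(c)=[\delta f]$.

**Lagrangian bundles.** Consider the following condition on a 2-form $\omega$ on $M$.

> **(L)** The form $\omega$ restricts to zero on each fibre, and
> $$\oint_\gamma \iota_{\tilde v}\,\omega=\langle[\gamma],v\rangle$$
> for every $b\in B$, every $v\in T_bB$ and every smooth loop $\gamma$ in $M_b$.

Here $\tilde v$ is any lift of $v$ along $M_b$, and $[\gamma]\in H_1(M_b;\mathbb Z)=\Lambda_b$. The bundle is *Lagrangian* if it carries a symplectic form satisfying (L).

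The integral in (L) is the derivative along $v$ of the action variable belonging to $\gamma$. So (L) is the usual requirement that the fibres be Lagrangian and that $\omega$ induce the given affine structure and the given identification with $\Lambda$. The local model $\sum_a dx^a\wedge dt_a$ satisfies (L), since contracting it with $\tilde v$ gives $\sum_a v^a\,dt_a$ on the fibre. Adding a 2-form from the base does not affect (L).

**Theorem.**

1. *For every $c\in H^2(B;\Lambda)$ we have $\mathcal D(c)=c\cdot r$.*
2. *For an almost Lagrangian bundle $M\to B$ with Chern class $c$, the following are equivalent.*
   - (a) *$c\cdot r=0$ in $H^3(B;\mathbb R)$.*
   - (b) *After each $t_i$ is replaced by $t_i+h_i$, for a suitable 1-form $h_i$ on $U_i$, the forms $\sum_a dx_i^a\wedge dt_{i,a}$ agree on overlaps.*
   - (c) *The bundle is Lagrangian.*
   - (d) *$M$ carries a closed 2-form, possibly degenerate, satisfying* (L).

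Part 1 together with (a)⇔(c) is the Main Result of [S2]. Conditions (b) and (d) come at no extra cost.

## 2. Earlier proofs, and what is new

Dazord and Delzant [DD] proved that a bundle is Lagrangian if and only if $\mathcal D(c)=0$. They also computed $\mathcal D$ when the monodromy is trivial. Sepe described $\mathcal D$ in general by equivariant cochains in [S1], and proved the theorem above in [S2]. His proof computes a differential in the Leray–Serre spectral sequence of a universal bundle, using auxiliary spectral sequences. It then compares that differential with the symplectic obstruction by a Čech–de Rham calculation.

The simplest earlier proof known to me is sheaf-theoretic. Sepe points to it in the conclusion of [S2] and attributes the approach to Gross and Siebert [GS]. Written out, it consists of five steps.

1. The action–angle theorem gives local normal forms and local Lagrangian sections.
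2. Lagrangian bundles are then classified by $H^1(B;\mathcal Z^1/\Lambda)$, and almost Lagrangian bundles by $H^2(B;\Lambda)$ [Du, DD].
3. The long exact sequence of $0\to\Lambda\to\mathcal Z^1\to\mathcal Z^1/\Lambda\to0$ shows that the realisable Chern classes form $\ker\mathcal D$ [DD].
4. The sheaf of affine functions is an extension of $\Lambda\otimes\mathbb R$ by $\mathbb R$, and its class in $\mathrm{Ext}^1$ is $r$ [GS, Proposition 1.12].
5. This extension maps to $0\to\mathbb R\to C^\infty\to\mathcal Z^1\to0$. Connecting homomorphisms are natural and are Yoneda products with extension classes, so $\mathcal D$ is the product with $r$.

What is new here is the proof, which quotes none of these results. It rests on one application of the Leibniz rule. If $\theta$ is a connection on $M$ with curvature $F$, and $\operatorname{Alt}$ denotes skew-symmetrisation, then
$$d(\operatorname{Alt}\theta)=\operatorname{Alt}F .$$
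The two arguments compare as follows.

| Task | Sheaf-theoretic proof | This proof |
|---|---|---|
| Necessity | Action–angle theorem, classification, exact sequence | Average $\omega+\operatorname{Alt}\theta$ over the fibres |
| Sufficiency | Exact sequence and both classifications | Put $\omega=\beta-\operatorname{Alt}\theta$, where $d\beta=\operatorname{Alt}F$ |
| Product formula | Extension class, naturality, Yoneda product | The cochain identity (7) |

The individual ingredients have precedents.

- The form $\operatorname{Alt}\theta$ is modelled on Sternberg's minimal coupling form [St].
- Connections and curvature on affine torus bundles are treated by Baraglia [Ba]. Connections on bundles that are already Lagrangian are studied by Fernandes and Mol [FM].
- Non-closed 2-forms whose differential comes from the base appear in [FS], [Ko] and [SS].
- The cocycle $dg_{ij}$ in (8) is the representative of $\mathcal D(c)$ used in [DD, S1].
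- Goldman and Hirsch [GH] showed that the identity of $TB$ represents $r$.
- Pairing a constant covector with $E_i$, as in Step 3 below, also underlies [GS, Proposition 1.12].

I have not found the resulting proof in the literature.

## 3. The proof

We use partitions of unity, the Poincaré lemma, and de Rham's theorem in the following form [W; BT, §§8–9].

> **De Rham's theorem in degree 3.** For a closed 3-form $H$ on $B$, choose 2-forms $u_i$, 1-forms $v_{ij}$ and functions $f_{ijk}$ on the good cover with $H=du_i$, $\delta u=dv$ and $\delta v=df$. Then $[H]\mapsto[\delta f]$ is a well-defined isomorphism $H^3_{\mathrm{dR}}(B)\to H^3(B;\mathbb R)$.

A $T^*B$-valued $k$-form, on $B$ or on $M$, is locally $u=\sum_a u_a\otimes dx^a$, where the $u_a$ are ordinary $k$-forms. Put
$$\nabla u=\sum_a du_a\otimes dx^a,\qquad \operatorname{Alt}u=\sum_a u_a\wedge dx^a .$$
Both are independent of the chart, because the matrices $L_{ji}$ are constant. Clearly $\nabla^2=0$, and the Leibniz rule gives
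$$d\operatorname{Alt}u=\operatorname{Alt}\nabla u. \tag{2}$$
A $T^*B$-valued 0-form $g$ on $B$ is an ordinary 1-form, and $\operatorname{Alt}g=g$.

### Step 1. Skew-symmetrise a connection

The form $\nabla t_i=\sum_a dt_{i,a}\otimes dx_i^a$ is well defined over $U_i$. By (1), $\nabla t_i-\nabla t_j=\nabla g_{ij}$. Take a partition of unity $(\rho_k)$ subordinate to the cover, and define the connection form $\theta=\sum_k\rho_k\nabla t_k$ on $M$. Over $U_i$,
$$\theta=\nabla t_i+A_i,\qquad\text{where } A_i=\sum_k\rho_k\nabla g_{ki}\ \text{ is a form on }U_i. \tag{3}$$
So the curvature $F=\nabla\theta=\nabla A_i$ is a global $T^*B$-valued 2-form on $B$, and $H=\operatorname{Alt}F$ is a 3-form on $B$. By (2),
$$d\operatorname{Alt}\theta=H,\qquad d\operatorname{Alt}A_i=H|_{U_i}. \tag{4}$$
In particular $H$ is closed. By (3),
$$-\operatorname{Alt}\theta=\sum_a dx_i^a\wedge dt_{i,a}-\operatorname{Alt}A_i , \tag{5}$$
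so $-\operatorname{Alt}\theta$ satisfies (L).

### Step 2. Each of (b), (c), (d) is equivalent to exactness of $H$

Suppose that $H=d\beta$ on $B$, and define a global 2-form on $M$ by
$$\omega=\beta-\operatorname{Alt}\theta. \tag{6}$$
By (4) and the Poincaré lemma, $\operatorname{Alt}A_i-\beta=dh_i$ for some 1-form $h_i=\sum_a h_{i,a}\,dx_i^a$ on $U_i$. Then (5) gives
$$\omega=\sum_a dx_i^a\wedge d(t_{i,a}+h_{i,a})\quad\text{over }U_i,$$
which proves (b). The local model is symplectic and satisfies (L), so (b)⇒(c). The implication (c)⇒(d) is trivial.

Now let $\omega$ be as in (d), and put $\eta=\omega+\operatorname{Alt}\theta$. Then $d\eta=H$ by (4). Since $\eta$ is a difference of two forms satisfying (L), in each chart
$$\eta=\sum_{a<m}p_{am}\,dx^a\wedge dx^m+\sum_{a,m}q_{am}\,dx^a\wedge dt_m,\qquad \int_0^1 q_{am}\,dt_m=0 .$$
Let $\tau_y$ be the translation $(x,t)\mapsto(x,t+y)$, and form the average
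$$\bar\eta=\int_{\mathbb R^n/\mathbb Z^n}\tau_y^*\eta\;dy .$$
Translation by $y$ in chart $i$ is translation by $L_{ji}^{-T}y$ in chart $j$, and $L_{ji}^{-T}$ preserves Haar measure. Hence $\bar\eta$ is globally defined.

Averaging kills each $q_{am}$ and turns each $p_{am}$ into a function of $x$ alone. So $\bar\eta$ is a 2-form on $B$. Averaging also commutes with $d$ and fixes $H$. Therefore $d\bar\eta=H$, and $H$ is exact on $B$.

### Step 3. The class of $H$ is $\mathcal D(c)=c\cdot r$

For any $\Lambda$-valued cocycle $(c_{ijk})$, put $f_{ijk}=\langle c_{ijk},E_k\rangle$. If $c_{ijk}=\sum_a m_a\,dx_k^a$, then $f_{ijk}=\sum_a m_ax_k^a$, so $df=c$. Since $\delta c=0$,
$$(\delta f)_{ijkl}=\langle c_{jkl}-c_{ikl}+c_{ijl},E_l\rangle-\langle c_{ijk},E_k\rangle=\langle c_{ijk},E_l-E_k\rangle=(c\cdot r)_{ijkl}. \tag{7}$$
This proves part 1.

Now let $c=\delta g$ be the Chern cocycle of $M$. By (3), $A_j-A_i=\nabla t_i-\nabla t_j=\nabla g_{ij}$. Using (4) and (2), we obtain
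$$H=d\operatorname{Alt}A_i,\qquad \delta(\operatorname{Alt}A)=dg,\qquad \delta g=df. \tag{8}$$
By de Rham's theorem and (7), $[H]$ corresponds to $[\delta f]=c\cdot r$. So (a) holds if and only if $H$ is exact. With Step 2, this proves part 2. ∎

## 4. Remarks

**Why the radiance obstruction appears.** Let $I=\sum_a dx^a\otimes\partial/\partial x^a$ be the identity of $TB$, viewed as a $TB$-valued 1-form. Then $\operatorname{Alt}$ is the wedge product with $I$, and $H=\langle F\wedge I\rangle$. The forms $F$ and $I$ are the standard de Rham representatives of $c$ and $r$ [Ba, GH]. A reader who starts from these representatives obtains the criterion $c\cdot r=0$ from Steps 1 and 2 alone. Step 3 avoids quoting them and supplies the comparison with $\mathcal D$.

**Agreement with the definitions in [S2].** There the Chern class is introduced by obstruction theory, and the radiance obstruction by group cohomology. The standard identifications with the cocycles of §1 can be checked directly.

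For $c$, let $s_i$ be the local section $t_i=0$, so that $s_j=s_i+g_{ij}$. Triangulate $B$ so finely that each vertex can be labelled by an index $i$ with $U_i$ containing its closed star. Over an edge with labels $i,j$ and parameter $\lambda\in[0,1]$, take the section $s_i+\lambda g_{ij}$. Around a triangle with labels $i,j,k$, the coordinate $t_i$ of this section increases by $g_{ij}+g_{jk}+g_{ki}=c_{ijk}$. So $c_{ijk}$ is the obstruction to extending the section over the triangle.

For $r$, compose the coordinate changes along a chain of charts covering a loop. The translation part of the composite is the sum of the parallel transports of the $r_{ij}$ along the chain. So $r$ corresponds to the translation part of the affine holonomy; see also [GS, Remark 1.10].

**The identification with $\Lambda$ is part of the data.** Take $B=\mathbb R^3/\mathbb Z^3$, an example treated in [S1], and let $*$ be the Euclidean Hodge star. For an integer matrix $N$, consider a principal torus bundle with curvature components $F_a=\sum_m N_{am}\,{*dx^m}$. Then
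$$H=(\operatorname{tr}N)\,dx^1\wedge dx^2\wedge dx^3,$$
so the bundle is Lagrangian exactly when $\operatorname{tr}N=0$. Permuting the fibre circles permutes the rows of $N$, and this can change whether the trace vanishes. Thus the Chern class and the word "Lagrangian" must refer to the same identification $H_1(M_b;\mathbb Z)=\Lambda_b$, as they do in (L) and in the proof in [S2].
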